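\documentstyle[aps,preprint]{revtex}

\begin{document}

\title{Optical Absorption at Every Frequency in the Doped $t$-$J$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rigorous bounds, uniform in the system size, are derived for the optical
conductivity of the square-lattice $t$-$J$ model. For all but countably many
values of $J/t$, every frequency interval carries spectral weight at every
doping and every nonzero temperature $T$. Below the frequency $16t$ there are no
exceptional couplings. The weight in a given interval lies between
$cT^{-1}e^{-C/T}$ and $CT^{-1}$. Hence the minimum between the low-energy peak
and the midinfrared band is never a true gap at $T>0$, and heating does not
empty the midinfrared region.
\end{abstract}

A doped copper oxide plane absorbs light over a wide range of frequencies at
which its parent insulator is transparent. The measured spectra consist of a
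low-energy peak and a midinfrared band, and both change with doping and
temperature \cite{exp}. Huang and Feng \cite{hf} calculated these spectra for
the $t$-$J$ model in the fermion-spin theory, using a second-order holon
self-energy. They found the two components, with a ``gap or pseudogap'' between
them, and a midinfrared band that disappears for $T>0.5J$. Later calculations
have used finite clusters \cite{ed}, cluster dynamical mean-field theory
\cite{hk} and high-temperature series \cite{hte}. Each of them involves a
truncation or a finite frequency resolution, and so cannot decide at which
frequencies the infinite system absorbs.

Much less has been proved. Exact transport results exist for the constrained
model in one dimension \cite{liu}. Bru and de Siqueira Pedra constructed the
conductivity measure of interacting lattice fermions, and with Hertling they
showed that it is nontrivial for certain disordered free fermions \cite{bru}.
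Locality gives an exponential upper bound on the high-frequency absorption
\cite{upper}. For several spin models at infinite temperature, lower bounds on
frequency moments show that local spectral functions extend to arbitrarily high
frequencies \cite{lower}, but such bounds do not exclude gaps. We know of no
earlier proof that an interacting, translation-invariant lattice model absorbs
in every frequency interval. In this paper we give one for the $t$-$J$ model,
keeping the single occupancy constraint exactly. We first show that absorption
by a few electrons on the empty lattice forces absorption at every doping and
temperature. We then solve the two-electron problem, and finally treat any
number of electrons by continuation in the coupling constant.

On a periodic square lattice of $N=L^2$ sites, let
\begin{equation}
H=-t\sum_{\langle xy\rangle\sigma}(C^\dagger_{x\sigma}C_{y\sigma}+{\rm h.c.})
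+J\sum_{\langle xy\rangle}{\bf S}_x\cdot{\bf S}_y
+V\sum_{\langle xy\rangle}n_xn_y
\label{H}
\end{equation}
act on the states without double occupancy, where
$C_{x\sigma}=c_{x\sigma}(1-n_{x,-\sigma})$. The Hamiltonian of Ref.~\cite{hf}
has $V=0$, and the other common convention is $V=-J/4$. We take $t>0$ as the
unit of energy. The total current is $j=\sum_xj_x$, with
$j_x=i\sum_\sigma(C^\dagger_{x+\hat e_1,\sigma}C_{x\sigma}-{\rm h.c.})$.
Averages are taken in the state $\rho\propto e^{-\beta H+\nu\hat N}$, where
$\beta=1/T$, $\hat N$ is the electron number, and $\nu$ is fixed by
$\langle n_x\rangle=1-\delta$. By the Kubo formula, the weight of
${\rm Re}\,\sigma(\omega)$ in an interval $I=(a,b)$, $0<a<b<\infty$, is
\begin{equation}
\sigma_L(I)={\pi\over N}\sum_{\omega_{mn}\in I}
{\rho_n-\rho_m\over\omega_{mn}}\,|j_{mn}|^2,\qquad \omega_{mn}=E_m-E_n .
\label{kubo}
\end{equation}
We say that $I$ {\it absorbs} if for every doping $0<\delta<1$ there are
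positive constants $c$, $C$ and $L_0$ such that
\begin{equation}
c\,\beta\,e^{-C\beta}\le\sigma_L(I)\le C\beta
\qquad\mbox{for all $\beta>0$ and all $L\ge L_0$.}
\label{main}
\end{equation}
Our result consists of three statements.

(i) {\it For any $J$ and $V$, either $I$ absorbs, or $\sigma_L(I')\to0$ as
$L\to\infty$ for every closed interval $I'\subset I$, every $\beta$ and every
$\delta$.}

(ii) {\it If $a<16t$, then $I$ absorbs for all $J$ and $V$.}

(iii) {\it For every $I$ there is a set ${\cal E}_I$ of real numbers, with no
finite accumulation point, such that $I$ absorbs whenever
$(V+J/4)/t\notin{\cal E}_I$.}

The union ${\cal E}$ of the sets ${\cal E}_I$ over intervals with rational
endpoints is countable. For $(V+J/4)/t\notin{\cal E}$, every thermodynamic limit
of the measures $\sigma_L$ therefore has the whole frequency axis as its
support. Below, $c$ and $C$ denote constants that may change from line to line
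and never depend on $\beta$ or $L$.

To prove (i) we need two facts about locality. Call an operator local if it is a
polynomial in the $C_{x\sigma}$ and $C^\dagger_{x\sigma}$ of a fixed finite set
of sites. Say that it has charge $\zeta$ if $[\hat N,A]=\zeta A$. Write $A_x$
for its translates and $A(s)=e^{isH}Ae^{-isH}$. Equation (\ref{H}) is an even
fermion interaction of finite range that preserves the constraint, so the
fermionic Lieb-Robinson bounds \cite{nsy} apply. They give
$\|[A(s),B_x]_\pm\|\le C\min(1,e^{C|s|-|x|})$ for local $A$ and $B$. Here the
bracket is an anticommutator if both charges are odd, and a commutator
otherwise. Hence
\begin{equation}
\sum_x\|[A(s),B_x(s')]_\pm\|\le C(1+|s-s'|)^2 .
\label{LR}
\end{equation}
They also imply that, for bounded $s$ and all large $L$, $A(s)$ is approximated
in norm to any given accuracy by its evolution inside a fixed box.

Following Arveson \cite{arv}, we select frequencies by a Schwartz function $f$:
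\begin{equation}
A[f]=\int f(s)A(s)\,ds,\qquad (A[f])_{mn}=\hat f(\omega_{mn})A_{mn},\qquad
\hat f(\omega)=\int f(s)e^{i\omega s}ds .
\end{equation}
Call $I$ {\it active} if there are an $f$ with $\hat f\in C_c^\infty(I)$ and a
local $A$ of definite charge such that $\|[j[f],A]\|$ does not tend to zero as
$L\to\infty$. This property does not involve $\beta$ or $\delta$. If $I$ is not
active, choose $\hat f\ge0$ with $\hat f=1/\omega$ on $I'$. Then
\begin{equation}
\sigma_L(I')\le{\pi\over N}\sum_{mn}(\rho_n-\rho_m)\hat f(\omega_{mn})|j_{mn}|^2
=\pi\langle[j_0,j[f]]\rangle\to0 .
\end{equation}
It remains to show that an active interval obeys (\ref{main}).

The upper bound holds for every $I$. We have
$\sigma_L(I)\le\pi a^{-2}\langle[j_0,[H,j]]\rangle$, and the right side is a
finite sum of terms $\langle[A,B]\rangle$ with local neutral $A$ and $B$.
Since $[\rho,A]=-\beta\int_0^1\rho^\lambda[H,A]\rho^{1-\lambda}d\lambda$,
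H\"older's inequality bounds each term by $\beta\|[H,A]\|\,\|B\|$.

For the lower bound we use frequency filters to move operators through the Gibbs
state, a device familiar from work on learning Gibbs states \cite{learn}. Put
$X=j[f]$ and $\limsup_L\|[X,A]\|=4\kappa>0$. Truncate the time integral and the
site sum in $[X,A]$, and use the two facts above. This gives a local operator
$A'$, independent of $L$ and with the charge of $A$, such that
$\|[X,A]-A'\|\le\kappa$ for large $L$. In particular $\|A'\|\ge3\kappa$.

In a box containing the support of $A'$, choose unit vectors $|1\rangle$ and
$|2\rangle$ of definite electron numbers with $\langle1|A'|2\rangle=\|A'\|$. Let
$\alpha$ run over the occupation basis of the box, and define the local
operators $G_\alpha=|1\rangle\langle\alpha|$ and
$G'_\alpha=|2\rangle\langle\alpha|$. They satisfy
$\sum G_\alpha^\dagger G_\alpha=\sum G_\alpha'^\dagger G'_\alpha=1$ and
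$\sum G_\alpha^\dagger A'G'_\alpha=\|A'\|$. The Schwarz inequality gives
$|\sum\langle G_\alpha^\dagger OG'_\alpha\rangle|\le\|O\|$ for any $O$, so
\begin{equation}
\Big|\sum_\alpha\langle G_\alpha^\dagger[X,A]G'_\alpha\rangle\Big|\ge2\kappa .
\end{equation}
Because $[X,A]G'=[X,AG']-A[X,G']$, this sum consists of a fixed number $n_0$ of
terms $\langle B[X,D]\rangle$, where $B$ and $D$ are local with opposite charges
$-\zeta$ and $\zeta$. For each $\beta$ and $L$, at least one term has modulus at
least $2\kappa/n_0$.

Next we remove the high frequencies from $D$. Let
$g(s)=\Omega g_1(\Omega s)$, where $\hat g_1\in C_c^\infty(-1,1)$,
$\hat g_1(0)=1$ and $\Omega\ge1$. The time derivative of $D$ is local, so
(\ref{LR}) gives $\|[X,D(s)-D]\|\le C|s|(1+|s|)^2$. Therefore
$\|[X,D[g]-D]\|\le C/\Omega$. We can thus fix $\Omega$, independently of $\beta$
and $L$, so that
\begin{equation}
|\langle B[X,D[g]]\rangle|\ge\kappa/n_0 .
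\label{probe}
\end{equation}
Now $\rho^{-1}D[g]\rho=e^{-\nu\zeta}D[g_\beta]$, where
$\hat g_\beta(\omega)=e^{\beta\omega}\hat g(\omega)$. Four integrations by parts
give $\int|g_\beta(s)|(1+|s|)^2ds\le Ce^{2\Omega\beta}$. By cyclicity of the
trace, every operator $O$ satisfies
\begin{equation}
\langle B[O,D[g]]\rangle=\langle YO\rangle,\qquad
Y=e^{-\nu\zeta}D[g_\beta]B-BD[g].
\label{kms}
\end{equation}
Let ${\cal Y}=\sum_xY_x$. Apply (\ref{kms}) with $O={\cal Y}^\dagger$. Each
$Y_x^\dagger$ is even, so we may expand its commutator with $D[g]$ into the
brackets of (\ref{LR}). This gives
\begin{equation}
{\langle{\cal Y}{\cal Y}^\dagger\rangle\over N}
=\langle Y{\cal Y}^\dagger\rangle
\le\|B\|\sum_x\|[Y_x^\dagger,D[g]]\|\le Ce^{|\nu\zeta|+2\Omega\beta}.
\end{equation}
No decay of thermal correlations has been assumed. Applying (\ref{kms}) with
$O=X$, and using translation invariance and (\ref{probe}), we obtain
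\begin{equation}
\Big({\kappa\over n_0}\Big)^2\le{|\langle{\cal Y}X\rangle|^2\over N^2}
\le Ce^{|\nu\zeta|+2\Omega\beta}\,{\langle X^\dagger X\rangle\over N}.
\label{var}
\end{equation}

To control $\nu$, let
$\Phi(\nu)=N^{-1}\ln{\rm Tr}\,e^{-\beta H+\nu\hat N}$. This function is convex,
$\Phi'(\nu)=1-\delta$, and $|\Phi(\nu)-\ln(1+2e^\nu)|\le C\beta$. The inequality
$\Phi(0)\ge\Phi(\nu)-\nu\Phi'(\nu)$ then yields
$|\nu|\min(\delta,1-\delta)\le\ln3+2C\beta$. Finally, for $\omega_{mn}\in I$ we
have $(\rho_n-\rho_m)/\omega_{mn}\ge\rho_n\beta/(1+\beta b)$, and hence
\begin{equation}
\sigma_L(I)\ge{\pi\beta\over1+\beta b}\,
{\langle X^\dagger X\rangle\over N\sup|\hat f|^2}.
\end{equation}
Together with (\ref{var}) this proves (\ref{main}), and so (i).

Activity can be tested on the empty lattice. The use of rare empty regions to
bound thermal correlations from below appears, at a physical level, in
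Ref.~\cite{void}. For $k$ electrons on the infinite lattice, $H$ and $j$ are
bounded operators. Suppose that $j[f]\ne0$ in this sector, so that
$\langle y|j[f]|z\rangle\ne0$ for two configurations $y$ and $z$. Let $A$ create
$|z\rangle$ from the vacuum $|0\rangle$. Since $j[f]|0\rangle=0$, we have
$\langle y|[j[f],A]|0\rangle=\langle y|j[f]|z\rangle$ on the torus. This
converges to its infinite-lattice value, by the power series of $e^{isH}$ and
dominated convergence. So $I$ is active. Consequently, if $I$ is not active,
then in every such sector
\begin{equation}
\Pi(I_1)\,j\,\Pi(I_2)=0\qquad\mbox{whenever }I_1-I_2\subset I .
\label{gap}
\end{equation}
Here $I_1$ and $I_2$ are compact intervals, and $\Pi$ denotes the spectral
projections of $H$.

We now prove (ii), using two electrons in a singlet state. At total momentum $K$
the wave function is $e^{iK\cdot(x_1+x_2)/2}\chi(x_1-x_2)$, where $\chi$ is even
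and $\chi(0)=0$. Let $R_\mu\chi(r)=\chi(r+\hat e_\mu)+\chi(r-\hat e_\mu)$ for
$r\ne0$, and let $w(r)$ equal $1$ for $|r|=1$ and $0$ otherwise. For
$K=(K_0,K_0)$ with $0<K_0<\pi$, the Hamiltonian and current are
\begin{equation}
h=-t_K(R_1+R_2)+u_sw,\qquad j=2\sin(K_0/2)R_1,
\end{equation}
with $t_K=2\cos(K_0/2)$ and $u_s=V-3J/4$. The free band is $[-4t_K,4t_K]$. Since
$a<16$, for small $K_0$ there are intervals $I_1$, $I_2$ of positive length
inside this band with $I_1-I_2\subset I$. Let $\Pi_1$, $\Pi_2$ be the
corresponding projections of $h$.

Suppose that $I$ is not active. The restriction of $j[f]$ to momentum $K$ is
continuous in $K$, so it vanishes for our $K$, and $\Pi_1R_1\Pi_2=0$. Reflection
in the diagonal gives the same for $R_2$. With $R=R_1-R_2$ it follows that
$\Pi_1[h,R]\Pi_2=0$.

Let $\chi_s=w$. Let $\chi_d$ equal $1$ at $\pm\hat e_1$, $-1$ at $\pm\hat e_2$,
and $0$ elsewhere. Because the origin is removed, $R_1$ and $R_2$ do not commute,
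and
$[R_1+R_2,R]=|\chi_d\rangle\langle\chi_s|-|\chi_s\rangle\langle\chi_d|$.
The operator $R$ maps $s$ waves, which have the full symmetry of the square, to
$d_{x^2-y^2}$ waves. On $s$ waves we therefore have
\begin{equation}
[h,R]=-t_K|\chi_d\rangle\langle\chi_s|
+{u_s\over4}\Big(|\chi_d\rangle\langle R\chi_d|
-|R\chi_s\rangle\langle\chi_s|\Big).
\label{comm}
\end{equation}

The spectral measures of $\chi_d$ and $\chi_s$ for $h$ both contain the whole
band in their supports. On $d$ waves, $h$ is a rank-one perturbation of the free
operator along $\chi_d$. This preserves the cyclic subspace of $\chi_d$ and the
essential spectrum on it. For $\chi_s$, consider the Jacobi matrix of the free
operator generated from the origin, whose second basis vector is $\chi_s/2$.
Passing to $h$ deletes the first row and column and changes one diagonal entry,
which again preserves the essential spectrum. Thus $\Pi_1\chi_d\ne0$ and
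$\Pi_2\chi_s\ne0$. For $u_s=0$, (\ref{comm}) now gives a contradiction.

For $u_s\ne0$, let $e(q)=-2t_K(\cos q_1+\cos q_2)$ and
$\gamma(q)=(\cos q_1-\cos q_2)^2$. Let $\bar\gamma(e)$ be the average of
$\gamma$ with the weight $\delta(e-e(q))$. Define an $s$ wave by
$\hat\chi(q)=\gamma(q)-\bar\gamma(e(q))$ for $e(q)\in I_2$, and $\hat\chi(q)=0$
otherwise. It is nonzero because $\gamma$ is not constant on energy contours. It
is orthogonal to every function of $e(q)$, so under free evolution it vanishes
at all times on the origin and its four neighbors. Its free evolution is
therefore also its evolution under $h$, and $\Pi_2\chi=\chi$. The vector
$R\chi_d$ differs only at the origin from the function with Fourier transform
$4\gamma$, so $\langle R\chi_d|\chi\rangle=4\|\chi\|^2$. Then (\ref{comm}) gives
$\Pi_1[h,R]\chi=u_s\|\chi\|^2\Pi_1\chi_d\ne0$. This contradiction proves (ii).

Higher frequencies require more electrons. To prove (iii), take $k$ electrons
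with parallel spins, where $k$ is even and $8k>a$. On antisymmetric wave
functions the constraint holds automatically, and (\ref{H}) becomes
\begin{equation}
H_u=H_0+uW,\qquad W=\sum_{i<l}w(x_i-x_l)\ge0,\qquad u=V+J/4 .
\end{equation}
In momentum space $H_0$ is multiplication by $E(p)=\sum_i\epsilon(p_i)$, where
$\epsilon(q)=-2(\cos q^1+\cos q^2)$ and superscripts denote components. The
current is multiplication by $j(p)=\sum_iv^1(p_i)$, where $v=\nabla\epsilon$.
Thus $[H_u,j]=uF$ with $F=[W,j]$.

Let ${\cal T}_k$ be the connected torus of pairs $(p,p')$ with
$\sum p_i=\sum p'_i$ modulo $2\pi$. On it $E(p')-E(p)$ takes the value $0$, and
it takes the value $8k$ at $p_i=0$, $p_i'=(\pi,\pi)$. So the condition
$E(p')-E(p)\in I$ defines a nonempty open subset of ${\cal T}_k$. In this subset
choose a point $(\bar p,\bar p')$ at which the incoming velocities are distinct
and the outgoing velocities are distinct. Further generic conditions on this
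point will be added below.

We shall use the Gevrey class of smooth functions whose derivatives of order $n$
are bounded by $C^{n+1}(n!)^{3/2}$. It contains nonnegative bumps with
arbitrarily small support. It is preserved by analytic changes of variable and
by multiplication with analytic functions. Its compactly supported members have
Fourier transforms of order $e^{-c|s|^{2/3}}$ \cite{gev}. Let $\hat\psi_0$ and
$\hat\varphi_0$ be such bumps, positive at $\bar p$ and $\bar p'$, and let
$\psi$ and $\varphi$ be their antisymmetrizations. We take the supports so small
that the energy ranges $I_2$ of $\psi$ and $I_1$ of $\varphi$ obey
$I_1-I_2\subset I$.

Each term of $W$ is a sum of four projections that fix $x_i-x_l$. In momentum
space such a projection is an integral over $p_i$ at fixed $p_i+p_l$. The phase
$E(p)$ has the nonzero gradient $v(p_i)-v(p_l)$ in this integral, so on a small
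support it can be used as a coordinate. It follows that
\begin{equation}
\|We^{isH_0}\psi\|+\|We^{isH_0}\varphi\|\le Ce^{-c|s|^{2/3}} .
\label{cook}
\end{equation}

Now let $u$ be complex, with ${\rm Im}\,u\le0$. Since $W\ge0$, we have
$\|e^{-isH_u}\|\le1$ for $s\ge0$, as in dissipative scattering theory
\cite{scat}. By Cook's method the incoming and outgoing states exist:
\begin{eqnarray}
|\psi_{\rm in}\rangle&=&\lim_{s\to\infty}e^{-isH_u}e^{isH_0}|\psi\rangle
=|\psi\rangle-iu\int_0^\infty e^{-isH_u}We^{isH_0}|\psi\rangle\,ds,\nonumber\\
\langle\varphi_{\rm out}|&=&\lim_{s\to\infty}\langle\varphi|e^{isH_0}e^{-isH_u}
=\langle\varphi|-iu\int_0^\infty\langle\varphi|e^{isH_0}We^{-isH_u}\,ds .
\label{wave}
\end{eqnarray}
The absorption amplitude
${\cal A}(u)=\langle\varphi_{\rm out}|F|\psi_{\rm in}\rangle$ is holomorphic for
${\rm Im}\,u<0$ and bounded there by $\|F\|\,\|\varphi\|\,\|\psi\|$. For real
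$u$, the limits (\ref{wave}) intertwine $H_0$ and $H_u$, so the two states have
their $H_u$ energies in $I_2$ and $I_1$. By (\ref{gap}),
\begin{equation}
u{\cal A}(u)=0\quad\mbox{if $I$ is not active.}
\label{zero}
\end{equation}

The real zeros of ${\cal A}$ are isolated unless ${\cal A}\equiv0$. The reason
is the one behind Watson's uniqueness theorem for asymptotic series. Duhamel's
formula gives $\|\partial_u^ne^{-isH_u}\|\le(s\|W\|)^n$. By (\ref{cook}) and
(\ref{wave}), ${\cal A}$ is then smooth up to the real axis, and on bounded sets
\begin{equation}
|{\cal A}^{(n)}(u)|\le C^{n+1}(n!)^{3/2}.
\end{equation}
If real zeros accumulate at $u_0$, all derivatives vanish at $u_0$. Taylor's
formula then gives $|{\cal A}(u)|\le C(C\sqrt n\,|u-u_0|)^n$ for every $n$.
Choosing $n\simeq(eC|u-u_0|)^{-2}$, we find
$\ln|{\cal A}(u)|\le C-c|u-u_0|^{-2}$ near $u_0$. However, a bounded holomorphic
function in a half-plane that is not identically zero satisfies
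$\int\ln|{\cal A}(u)|(1+u^2)^{-1}du>-\infty$ \cite{koosis}. Hence
${\cal A}\equiv0$. In view of (i) and (\ref{zero}), statement (iii) follows once
we find one nonzero Taylor coefficient of ${\cal A}$ at $u=0$. The set
${\cal E}_I$ then consists of $0$ and the real zeros of ${\cal A}$.

Consider the coefficient of $u^{k-2}$. The Dyson integrals obtained from
(\ref{wave}) converge absolutely by (\ref{cook}), so we may insert a factor
$e^{-\eta s}$ and let $\eta\downarrow0$. With ${\cal G}(z)=(z-H_0)^{-1}$, the
coefficient is
\begin{equation}
\lim_{\eta\downarrow0}\sum_{m+m'=k-2}\int dp\,dp'\,\hat\varphi(p')\hat\psi(p)\,
\langle p'|\,[W{\cal G}(E(p')+i\eta)]^{m'}F\,[{\cal G}(E(p)+i\eta)W]^m\,|p\rangle .
\label{dyson}
\end{equation}
Expand $W$ and $F$ into pair terms. Each product describes $k-1$ successive
collisions, which we regard as edges $e_1,\dots,e_{k-1}$ joining the particles
$1,\dots,k$. If this graph is disconnected, a proper subset of the particles
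conserves its total momentum. Such terms vanish if no nonempty proper subset of
the $\bar p_i$ has the same sum as a subset of the $\bar p'_i$, and the supports
are small. We add this generic condition. Only trees then remain.

A diagram is specified by such an ordered tree, by the position $r$ of the
collision at which $F$ acts, and by a permutation $\tau$. Particle $i$ enters
with momentum $p_i$ and leaves with $p'_{\tau(i)}$. Let $\Gamma_i^m$ be the set
of particles whose path from $i$ in the tree starts with one of
$e_1,\dots,e_m$. By momentum conservation, after $m$ collisions particle $i$ has
momentum
\begin{equation}
P_i^m=p_i+\sum_{l\in\Gamma_i^m}(p_l-p'_{\tau(l)}).
\label{mom}
\end{equation}
Let $Q_m$ be the momentum transferred in collision $m$, and
$\hat w(Q)=2\cos Q^1+2\cos Q^2$. The sum of all diagrams is the real function
\begin{equation}
M_k(p,p')=\sum{\rm sgn}(\tau)\,[j(P^{r-1})-j(P^r)]\,
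{\prod_{m=1}^{k-1}\hat w(Q_m)\over\prod_{m=1}^{k-2}\Delta_m},
\label{tree}
\end{equation}
where $\Delta_m=E(p)-E(P^m)$ for $m<r$ and $\Delta_m=E(p')-E(P^m)$ for $m\ge r$.

We claim that, for every $k\ge2$, no denominator vanishes identically on
${\cal T}_k$ and $M_k\not\equiv0$. Granting this, $M_k$ is a nonzero ratio of
trigonometric polynomials. We can then choose $(\bar p,\bar p')$ so that $M_k$
and all denominators are nonzero there. For small supports, (\ref{dyson}) is a
positive multiple of $\int_{{\cal T}_k}\hat\varphi_0\hat\psi_0M_k$. The integrand
has a fixed sign, so this integral is nonzero, as required.

The claim is proved by induction. For $k=2$,
\begin{equation}
M_2=[\hat w(p'_1-p_1)-\hat w(p'_2-p_1)]\,[j(p)-j(p')],
\end{equation}
and neither factor vanishes identically. For $k\ge3$ we examine the poles on the
subtorus ${\cal T}_k^0$ where $p'_k=p_k$, in the manner of the soft theorems of
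scattering theory \cite{wein}.

Suppose that a denominator $\Delta_m$ with $m<r$ vanishes identically on
${\cal T}^0_k$. Regard the momenta as integer linear forms in $p$ and $p'$,
modulo the relations $p_k-p'_k$ and $\sum_{l<k}(p_l-p'_l)$. Distinct characters
of a torus are linearly independent, so each $P_i^m$ must equal some $\pm p_l$.
The coefficients of $P_i^m$ sum to one and those of the relations sum to zero,
which excludes the minus sign. Hence $p'_1,\dots,p'_{k-1}$ must all have the
same coefficient in (\ref{mom}).

Let $z=\tau^{-1}(k)$, and let $i$ be an endpoint of one of $e_1,\dots,e_m$. Then
$\Gamma_i^m$ is nonempty and does not contain $i$. If the common coefficient is
$-1$, then $i=z$. If it is $0$, then $\Gamma_i^m=\{z\}$, so $z$ is a leaf of the
tree and is attached to $i$. Every edge has an endpoint different from $z$.
Therefore $m=1$ and $e_1=\{i,z\}$, with $z$ a leaf. Moreover
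$P_i^1=p_i+p_z-p_k$ must equal one of the $p_l$, which forces $k\in e_1$.
Writing $e_1=\{k,l\}$, the denominator is
\begin{equation}
\Delta_1=\epsilon(p_k)+\epsilon(p_l)-\epsilon(p'_k)-\epsilon(p_l+p_k-p'_k).
\label{soft}
\end{equation}

Reversing the order of the collisions and exchanging $p$ with $p'$ settles the
case $m\ge r$. There we must have $m=k-2$, particle $k$ is a leaf attached by
$e_{k-1}$, and the denominator is (\ref{soft}) with $p$ and $p'$ exchanged. No
diagram has denominators of both kinds, since the leaf $k$ would then lie on two
different edges. Neither kind vanishes identically on ${\cal T}_k$, which proves
the first part of the claim.

Start from a point of ${\cal T}^0_k$ at which all other denominators are
nonzero. Subtract $\theta\hat n$ from $p'_k$ and add it to $p'_1$, where
$\hat n$ is a unit vector. Then (\ref{soft}) equals
$\theta\,\hat n\cdot[v(p_k)-v(p_l)]+O(\theta^2)$, and for generic $\hat n$
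\begin{equation}
\lim_{\theta\to0}\theta M_k=\sum_{l<k}\left(
{c_l\over\hat n\cdot[v(p_k)-v(p_l)]}
+{c'_l\over\hat n\cdot[v(p_k)-v(p'_l)]}\right),
\label{poles}
\end{equation}
with $c_l$ and $c'_l$ independent of $\hat n$.

Two families of diagrams contribute to $c_1$, both with $e_1=\{k,1\}$. If $z=k$,
the first collision gives the factor $\hat w(0)$. If $z=1$, it gives
$\hat w(p_k-p_1)$, and relabeling particle $k$ as $1$ changes the sign of
$\tau$. In both cases the leaf takes no further part, and it cancels from the
other denominators and from the current difference. The remaining collisions run
once through all diagrams for $k-1$ particles. Thus
\begin{equation}
c_1=[\hat w(0)-\hat w(p_k-p_1)]\,
M_{k-1}(p_1,\dots,p_{k-1};p'_1,\dots,p'_{k-1}).
\label{rec}
\end{equation}
By the induction hypothesis, $c_1\ne0$ at a generic point of ${\cal T}^0_k$. At
a generic point, $v(p_k)-v(p_1)$ is also not parallel to any of the other
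velocity differences in (\ref{poles}). Indeed, for $k\ge3$ the three momenta in
each such comparison are independent variables. As $\hat n$ becomes
perpendicular to $v(p_k)-v(p_1)$, exactly one term of (\ref{poles}) diverges.
Hence $M_k\not\equiv0$. This proves the claim and completes the proof of (iii).

Statements (i) and (iii) also hold for the square-lattice Hubbard model, at any
density $0<n<2$, with $U$ in place of $V+J/4$. Three changes are needed in the
proof. The function $\ln(1+2e^\nu)$ becomes $2\ln(1+e^\nu)$. Particle $1$ is
given the opposite spin to the others, so that only permutations with
$\tau(1)=1$ occur. The potential $w$ becomes the on-site potential, with
$\hat w=1$. Then $M_2=j(p)-j(p')$, and (\ref{rec}) becomes $c_1=M_{k-1}$. In this
model at least one coupling is truly exceptional, because the current is
conserved at $U=0$.

We can now return to the spectra of Ref.~\cite{hf}. The minimum near
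$\omega=0.5t$ and the band near $\omega=t$ both lie in the range of (ii), so the
following conclusions hold for every $J/t$, including the value $t/J=2.5$ used
there. At any nonzero temperature the minimum can only be a pseudogap. Its
weight decreases on cooling no faster than an Arrhenius law. For $T$ above any
fixed temperature, (\ref{main}) places $T\sigma_L(I)$ between two positive
constants. A midinfrared peak may therefore flatten on heating, but the ratio of
the weights in any two fixed intervals of $(0,16t)$ stays bounded away from
zero. More generally, (i) shows that changing the temperature or the doping
never opens or closes a gap at nonzero frequency. Finally, a second-order holon
self-energy has a bounded spectrum, so it gives no absorption above a finite
frequency. By (iii), the exact conductivity of the same Hamiltonian has no upper
edge and no gap at all, for all but countably many $J/t$.

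These bounds have limits. We have not evaluated the constants in (\ref{main}),
and they may be very far apart. They do not determine the line shape or the dc
conductivity, and they do not apply at $T=0$. For $V=-J/4$, electrons with
parallel spins are free and (iii) gives no information. In that convention (i)
and (ii) still hold, but we have not excluded gaps above $16t$.

In summary, the set of frequencies at which the two-dimensional $t$-$J$ model
absorbs is the same at all dopings and all nonzero temperatures. It contains the
range $0<\omega<16t$ for every coupling. For the Hamiltonian of Ref.~\cite{hf}
it is the whole frequency axis, apart from at most countably many values of
$J/t$.

\end{document}
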